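# Two-dimensional dissipative gap solitons in higher bandgaps and with arbitrary vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional (2D) complex Ginzburg-Landau equation with a periodic potential, self-defocusing nonlinearity, and cubic-quintic gain and loss. Its dissipative gap solitons (DGSs) were previously obtained by simulations and a variational approximation, in the first finite bandgap and with topological charges 0 and 1. For a deep lattice with weak gain and loss, we prove that DGSs of every integer charge exist in any prescribed finite bandgap. In gaps 1, 2, 3, 4 and 9, DGSs of every charge are proved to be nonlinearly stable on open sets of parameters. An explicit stability criterion is also derived for the rhombus-shaped vortex. The results apply to the full partial differential equation and to all propagation distances.

## I. INTRODUCTION AND THE MODEL

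Complex Ginzburg-Landau (CGL) equations describe self-trapped beams in media with gain and loss [1,2]. If the nonlinearity is self-defocusing, the trapping may be provided by a grating, with the propagation constant lying in one of its bandgaps. Sakaguchi and Malomed [3] introduced the corresponding 2D model,

$$
i\psi_t=-\tfrac12\nabla^2\psi-A(\cos 2q_0x+\cos 2q_0y)\psi+|\psi|^2\psi+i\epsilon(-\gamma_1+\gamma_2|\psi|^2-\gamma_3|\psi|^4)\psi, \tag{1}
$$

where all coefficients are positive and $t$ is the propagation distance. They found fundamental DGSs and rhombus-shaped vortices of charge 1 in the first gap, numerically and by a variational approximation. They left open the construction of multiply charged vortices, and of DGSs in higher gaps.

Later numerical work produced stable vortices in a related grating model [4], vortices of higher charge in the discrete CGL equation [5], and charges up to 9 in ring-shaped waveguide arrays with localized gain [6].

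Rigorous results concern other equations. The tight-binding reduction [7] of the 1D conservative equation was justified for stationary states and for finite times [8]. Discrete conservative vortices were analyzed near the anti-continuum limit [9] in Refs. [10,11]. Localized states of bistable oscillator chains were constructed in Ref. [12], and multipulses of 1D periodic systems in Ref. [13]. We know of no earlier existence or stability proof for the DGSs of Eq. (1).

The objective of this work is to solve both problems posed in Ref. [3] for deep lattices. We use the reductions of Refs. [7–11], and pass from resolvent bounds to nonlinear stability as was done for the Lugiato-Lefever equation in Ref. [14]. The main new step is the control of perturbations in the infinitely many bands that a tight-binding model discards. This is needed because Eq. (1) has no diffusion to damp them. Section II develops this control and treats solitons occupying one well. Section III deals with vortices.

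## II. FUNDAMENTAL SOLITONS

### A. The spectrum, the parameters, and the result

We scale $q_0$ to 1, set $\omega=2\sqrt A$, and stretch the coordinates by $\sqrt\omega$. The period becomes $\Lambda=\pi\sqrt\omega$. Apart from the constant $-2A$, the linear operator is

$$
H=h_x+h_y,\qquad h=\omega\left(-\tfrac12\partial_x^2+U\right),\qquad 0\le U=\tfrac{\omega}{2}\sin^2\tfrac{x}{\sqrt\omega}\le \tfrac{x^2}{2}.
$$

Let $E_k(\vartheta)$, $k\ge0$, be the band functions of $h$. Let $\mathcal E_k=E_k(\pi/2)$, and let $4J_k$ be the width of band $k$. For fixed $k$ and $A\to\infty$, the Mathieu asymptotics [15] give

$$
\mathcal E_k=(k+\tfrac12)\omega-\frac{k^2+k}{4}-\frac18+O(\omega^{-1}),\qquad
J_k\sim\frac{2^{4k+2}}{k!}\sqrt{\frac2\pi}\,A^{k/2+3/4}e^{-4\sqrt A}. \tag{2}
$$

In particular, $J_{k+1}/J_k\to\infty$. Moreover, uniformly in $\vartheta$,

$$
E_k(\vartheta)=\mathcal E_k-2(-1)^kJ_k\cos\vartheta+o(J_k). \tag{3}
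$$

To see this, write the Hill discriminant as $(E-\mathcal E_k)g(E)$. It is entire of order $1/2$, with zeros $\mathcal E_j\ge j^2/2$. Hence $g'/g=\sum_{j\ne k}(E-\mathcal E_j)^{-1}$, which is bounded on band $k$ uniformly in $A$. So $g$ is constant on this narrow band up to a factor $1+o(1)$. Equating the discriminant to $2\cos\vartheta$ gives Eq. (3).

The lowest bands of $H$ cluster at the *levels* $\mathcal E_{kl}=\mathcal E_k+\mathcal E_l$, $k\ge l$. By Eq. (2), their mutual distances are bounded away from zero, and their order is

$$(0,0),\ (1,0),\ (2,0),\ (1,1),\ (3,0),\ (2,1),\ (4,0),\ (3,1),\ (2,2),\ \dots$$

Gap $N$ lies above the $N$-th level, which we denote by $(n,m)$.

Let $u_k$ be the normalized Hermite functions. We write $u_ku_l$ for $u_k(x)u_l(y)$ and set $\mathcal V_{kl}=\operatorname{span}\{u_ku_l,u_lu_k\}$. The soliton is built on the mode

$$
\phi=u_nu_n\quad(m=n),\qquad \phi=(u_nu_m+\zeta u_mu_n)/\sqrt2\quad(m<n).
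$$

Here $\zeta=i$ if $n+m$ is odd. If $n+m$ is even, $\zeta=\pm1$ is chosen in Sec. II D, with $\zeta=-1$ in gap 3. For $m<n$, let $\chi$ be the mode with $\zeta$ replaced by $-\zeta$.

With $N_2=\int|\phi|^4$ and $N_3=\int|\phi|^6$, define

$$
b=\frac1{\epsilon\gamma_2},\qquad \Gamma=\frac{\gamma_1\gamma_3N_3}{\gamma_2^2N_2^2},\qquad \delta=\frac{\epsilon\gamma_2^2N_2^2}{\gamma_3N_3},\qquad \eta=\frac{J_n}{\delta}.
$$

The parameters $b,\Gamma,\eta,A$ can be chosen independently. Setting $\psi=(\gamma_2N_2/\gamma_3N_3)^{1/2}e^{2iAt}\Psi$ and $\tau=\delta t$ turns Eq. (1) into

$$
i\Psi_\tau=\delta^{-1}H\Psi+F(|\Psi|^2)\Psi,\qquad F(\rho)=-i\Gamma+\frac{(b+i)\rho}{N_2}-\frac{i\rho^2}{N_3}. \tag{4}
$$

We assume $0<\Gamma<1/4$ and let $v\in(\frac12,1)$ be the larger root of $v-v^2=\Gamma$. We abbreviate

$$\sigma=2v-1,\qquad s=\sigma+ib,\qquad z=\Gamma-ibv.$$

A DGS is a solution $\Psi=e^{-i\mu t}\Phi$ with $0\ne\Phi\in H^2(\mathbb R^2)$ and $\mu$ in a gap. It is called *stable* if every solution starting sufficiently close to $\Phi$ in $H^2$ is global and satisfies

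$$
\|\Psi(t)-e^{-i\mu t+i\theta_\infty}\Phi\|_{H^2}\le Ce^{-ct}\|\Psi(0)-\Phi\|_{H^2}
$$

for some phase $\theta_\infty$, with fixed $C,c>0$. It is called *unstable* if its linearization has an eigenvalue with positive real part.

The phrase *for a deep lattice* means: with $N,b,\Gamma$ and the set of excited wells fixed, for every sufficiently small $\eta>0$ and all $A>A_0(\eta)$.

**Theorem 1.** *(a) Fix $N\ge1$ and $0<\Gamma<1/4$. For every $b>0$, with at most one exception, Eq. (4) has, for a deep lattice, a DGS in gap $N$ that is close to $\sqrt v\,\phi$.*

*(b) This DGS exists and is stable in the following cases.*

| Gap | Level | Conditions |
|---|---|---|
| 1, 2, 4 | $(0,0)$, $(1,0)$, $(1,1)$ | all $\frac12<v<1$ and $b>0$ |
| 3 | $(2,0)$ | $\frac12<v<\frac56$ and $0<b<b_0(v)$, for some $b_0(v)>0$ |
| 9 | $(2,2)$ | $v_-<v<v_+$ and all $b>0$ |

*Here $v_-=32791/63878\approx0.513$ and $v_+=2783/3362\approx0.828$. In gap 9 the DGS is unstable for $v\notin[v_-,v_+]$.*

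For example, in the first gap the condition is simply $\gamma_1\gamma_3<3\gamma_2^2/16$.

### B. Reduction to a lattice

Throughout Secs. II B and II C, $\eta$ is fixed and $A\to\infty$, so $\delta$ is exponentially small.

Let $\mathcal V=\operatorname{span}\{u_ku_l:k,l\le n\}$. Let $\mathcal E$ act on $u_ku_l$ as multiplication by $\mathcal E_{kl}$. Let $\Pi$, $\Pi_x$ and $\Pi_y$ project onto $\mathcal V_{nm}$, onto the modes with $k=n$, and onto those with $l=n$. On $\ell^2(\mathbb Z^2;\mathcal V)$ define

$$
(\mathcal Ka)_j=\Pi_x(a_{j+e_1}+a_{j-e_1})+\Pi_y(a_{j+e_2}+a_{j-e_2}).
$$

Let $T^0a$ be the function equal to $(-1)^{n(j_1+j_2)}a_j(\mathbf r-\Lambda j)$ in cell $j$.

There is an isometry $T$ of $\ell^2(\mathbb Z^2;\mathcal V)$ onto the bands with $k,l\le n$ such that, in operator norm,

$$
\|T-T^0\|_{\ell^2\to L^2\cap L^\infty}\to0,\qquad HT=T\left[\mathcal E-\delta\eta\mathcal K+o(\delta)\right]. \tag{5}
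$$

To construct it, cut $u_k$ off smoothly inside one cell. The result satisfies every Bloch boundary condition, and $h/\omega-k-\frac12$ maps it to $o(1)$ in $L^2$. The other Bloch eigenvalues of $h/\omega$ are at least $1/2$ away. Its normalized projection onto the $k$-th Bloch function therefore differs from $u_k$ by $o(1)$ in the graph norm, uniformly in $\vartheta$. Since $U\ge0$, the same holds in $H^1$ of the cell.

These Bloch functions define the 1D Wannier isometries. We take their tensor products, with the signs used in $T^0$. The first relation in (5) follows from the embedding $H^1\otimes H^1\subset L^2\cap L^\infty$. The second follows from Eq. (3), because $J_k=o(\delta)$ for $k<n$.

The limiting equation, for $a_j\in\mathcal V_{nm}$, is

$$
\mathcal F(a,\Omega):=i\eta\mathcal Ka+i\Omega a-i\Pi F(|a|^2)a=0, \tag{6}
$$

where the nonlinearity is evaluated in each well separately.

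The linearization of Eq. (4), acting on pairs $(w,\bar w)$ and extended to $L^2\oplus L^2$, is

$$
L=-i\Sigma\,\frac{H-\mu}{\delta}-\Gamma+W[\Phi],\qquad
W[\Phi]=\begin{pmatrix}-iG_1&-iG_2\\ i\bar G_2& i\bar G_1\end{pmatrix}.
$$

Here $\Sigma=\operatorname{diag}(1,-1)$, $G_1=F+\rho F'+i\Gamma$, $G_2=F'\Phi^2$, and $\rho=|\Phi|^2$.

For each eigenvalue $\varpi$ of $\Sigma(\mathcal E-\mathcal E_{nm})$ on $\mathcal V\oplus\mathcal V$, define the *block* $\mathcal L_\varpi$ as the compression of

$$i\Sigma(\eta\mathcal K+\Omega)-\Gamma+W[a_j]$$

to sequences with values in the corresponding eigenspace. The block $\mathcal L_0$, with eigenspace $\mathcal V_{nm}\oplus\mathcal V_{nm}$, is the linearization of Eq. (6).

Suppose that $m\in\{0,n-1,n\}$. By Eq. (2), a resonance $\mathcal E_{kl}+\mathcal E_{k'l'}=2\mathcal E_{nm}+o(1)$ requires $(k,l,k',l')$ to have the same sum, and the same sum of squares, as $(n,n,m,m)$. Since all indices are at most $n$, the two quadruples must coincide up to order. For $m=n$ this follows from the sum. For $m=n-1$ the sum of squares is minimal, and for $m=0$ it is maximal.

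Hence the remaining eigenspaces are:

- $\mathcal V_{nn}\oplus\mathcal V_{mm}$ and $\mathcal V_{mm}\oplus\mathcal V_{nn}$, if $m<n$;
- $\mathcal V_{kl}\oplus0$ and $0\oplus\mathcal V_{kl}$, for all other levels.

Distinct values of $\varpi$ stay a positive distance apart. The blocks are bounded and independent of $A$. Since $a_j\to0$, their essential spectra lie on $\operatorname{Re}\lambda=-\Gamma$.

**Proposition.** *Let $(a,\Omega)$ solve Eq. (6) with $a\neq0$, and let zero be an isolated, algebraically simple eigenvalue of $\mathcal L_0$.*

*(i) For large $A$, Eq. (4) has a solution $e^{-i\mu t}\Phi$, $\Phi\in H^2$, with $\Phi-T^0a\to0$ in $L^2\cap L^\infty$ and $(\mu-\mathcal E_{nm})/\delta\to\Omega$.*

*(ii) Let $m\in\{0,n-1,n\}$. If all the remaining spectrum of the blocks lies in $\operatorname{Re}\lambda<0$, this solution is stable. If a block has an eigenvalue with $\operatorname{Re}\lambda>0$, it is unstable.*

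*Proof of (i).* Write $\mu=\mathcal E_{nm}+\delta\Omega'$ and $\Phi=Ta'+r$, with $a'_j\in\mathcal V_{nm}$ and $r$ in the range of $P^\perp=1-T\Pi T^*$. Then

$$r=-\delta(H-\mu)^{-1}P^\perp F(|\Phi|^2)\Phi .$$

The separation of levels bounds $(H-\mu)^{-1}P^\perp$ on $L^2$. Since $U\ge0$, the kernel of $(1+H/\omega)^{-1}$ is dominated by that of $(1-\nabla^2/2)^{-1}$, which is square integrable. The resolvent identity, with $\mu=O(\omega)$, then bounds $(H-\mu)^{-1}P^\perp$ from $L^2$ to $L^2\cap L^\infty$, uniformly in $A$.

The contraction principle gives $r=O(\delta)$, together with its derivatives in $(a',\Omega')$. By Eq. (5), the remaining equation for $(a',\Omega')$ converges to Eq. (6) in $C^1$ on bounded sets.

We fix the phase by $\operatorname{Re}\langle ia,a'-a\rangle=0$. The Jacobian of the limiting system is

$$
(w,\nu)\mapsto\left(\mathcal L_0w+i\nu a,\ \operatorname{Re}\langle ia,w\rangle\right). \tag{7}
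$$

It is invertible because zero is a simple isolated eigenvalue with eigenvector $ia$. The solution therefore persists for large $A$, and the equation itself gives $\Phi\in H^2$. ∎

### C. Stability in the full equation

The bands above $n$ are much wider than $\delta$. Perturbations in them should thus leave the soliton before the gain can act. The following lemma makes this precise, uniformly in the energy.

**Lemma.** *Let $Q=1-TT^*$, and let $1_R$ be the indicator of a square of fixed half-side $R$ centered at a well. Then*

$$\sup_{E\in\mathbb R}\left\|1_R\,Q\,\delta(H-E-i\delta)^{-1}\right\|\to0\qquad(A\to\infty).$$

*Proof.* Let $Q_1$ project onto the bands $k>n$ of $h$. Then $Q=Q_1\otimes1+(1-Q_1)\otimes Q_1$. The spectral theorem in the other variable reduces the claim to its 1D version.

The part of the spectrum outside $\mathcal I=[E-C\delta,E+C\delta]$ contributes at most $1/C$. So it suffices to show that $\|1_RQ_11_{\mathcal I}(h)\|\to0$ uniformly in $E$, for each fixed $C$. Put $\kappa^2=2E/\omega$, and fix a large $\kappa_0$.

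If $\kappa^2\le\kappa_0^2$, only finitely many bands are involved. The squared Hilbert-Schmidt norm is at most

$$\frac1{2\pi}\sum_{k>n}\operatorname{meas}\{\vartheta:E_k(\vartheta)\in\mathcal I\}.$$

This tends to zero uniformly by Eq. (3), since $\delta/J_k\to0$.

If $\kappa>\kappa_0$, take a normalized $u$ in the range of $1_{\mathcal I}(h)$. Then $u''+\kappa^2u=f$, where $\|f\|_{L^2(-X,X)}\le X^2+2$ because $0\le U\le x^2/2$. The function $p=(|u|^2+|u'|^2/\kappa^2)^{1/2}$ satisfies $\int p^2\le3$ and $|p'|\le|f|/\kappa$. Therefore

$$
\sup_{|x|\le X}|u|\le\sqrt{\frac{3}{2X}}+\frac{\sqrt{2X}\,(X^2+2)}{\kappa}.
$$

The choice $X=\kappa^{1/3}$ gives $\|1_Ru\|\le C_R\kappa_0^{-1/6}$. Let $A\to\infty$ and then $\kappa_0\to\infty$. ∎

*Proof of part (ii) of the Proposition.* Let $P_\varpi$ project onto the image under $T$ of the space of the block $\mathcal L_\varpi$. Define $\hat L$ to act as $\mathcal L_\varpi-i\varpi/\delta$ on these subspaces, and as $-i\Sigma(H-\mu)/\delta-\Gamma$ on the range of $Q$. By Eq. (5) and part (i),

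$$
V:=L-\hat L=W-\sum_\varpi P_\varpi WP_\varpi+o(1),
$$

and $V$ is uniformly bounded.

Fix $d_0>0$. Consider all $\lambda$ with $\operatorname{Re}\lambda\ge-\Gamma/2$ that lie at distance at least $d_0$ from the spectrum of $\hat L$. On this set $\hat R=(\hat L-\lambda)^{-1}$ is uniformly bounded. We claim that $\hat RV\hat R\to0$ uniformly there. Two kinds of terms occur.

- **Terms containing $WQ\hat R$ or $\hat RQW$.** Outside finitely many fixed squares, $W$ is as small as we wish, uniformly for large $A$. These terms tend to zero by the Lemma and its adjoint.
- **Terms $\hat RP_\varpi WP_{\varpi'}\hat R$ with $\varpi\ne\varpi'$.** We have $\|P_\varpi\hat R\|\le C/(1+|\lambda+i\varpi/\delta|)$. At least one of the two resolvent factors is therefore $O(\delta)$.

It follows that $(V\hat R)^2\to0$, so $1+V\hat R$ has a uniformly bounded inverse. Consequently

$$
(L-\lambda)^{-1}-\hat R=-\hat RV\hat R\,(1+V\hat R)^{-1}\to0 \tag{8}
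$$

uniformly on the set considered.

By Eq. (8), the Riesz projections of $L$ and $\hat L$ have equal ranks for small circles around the isolated eigenvalues of $\hat L$. This proves the instability statement.

Under the stability hypothesis, take $d_0$ small. Then $L$ has exactly one eigenvalue near the origin, and it is simple. It equals zero by phase invariance. Away from it, the resolvent is bounded on $\operatorname{Re}\lambda\ge0$.

The Gearhart-Prüss theorem [16] states that a $C_0$ semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $\operatorname{Re}\lambda>0$. Thus $e^{\tau L}$ decays exponentially on the spectral complement of the phase mode. It also decays in the graph norm of $L$, which is equivalent to the $H^2$ norm.

Finally, write $\Psi=e^{-i\mu t+i\theta(\tau)}(\Phi+w)$, with $w$ in that complement. As $H^2(\mathbb R^2)$ is an algebra,

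$$w_\tau=Lw-i\theta_\tau(\Phi+w)+O(\|w\|_{H^2}^2).$$

Projection onto the phase mode gives $\theta_\tau=O(\|w\|_{H^2}^2)$. For small data, Duhamel's formula then gives global existence, exponential decay of $w$, and exponential convergence of $\theta$. ∎

### D. One excited well

We now prove Theorem 1. For $m<n$, the modes $\phi$ and $\chi$ have opposite eigenvalues under a symmetry of the well. It is $x\leftrightarrow y$ for even $n+m$, and the rotation by $\pi/2$ for odd $n+m$. Hence, at $\eta=0$, Eq. (6) has the solution $a_0=\sqrt v\,\phi$, $\Omega=bv$, with all other wells empty.

At $\eta=0$ the blocks decouple into single wells. Empty wells contribute the eigenvalues $-z$ and $-\bar z$. In the excited well, an uncoupled normalized mode $f$ has the eigenvalue $d(f)$ or its conjugate. A coupled pair $(f,\bar g)$ has the matrix

$$
\begin{pmatrix}d(f)&e\\ \bar e&\overline{d(g)}\end{pmatrix},\qquad
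\begin{aligned}d&=v\left[(2\alpha-1)(1-ib)-v(3\beta-1)\right],\\ e&=v\left[\alpha'(1-ib)-2v\beta'\right].\end{aligned} \tag{9}
$$

These entries follow by substituting $F$ into $W$. The overlaps are

$$
\alpha=\frac{\int|\phi|^2|f|^2}{N_2},\quad \beta=\frac{\int|\phi|^4|f|^2}{N_3},\quad \alpha'=\frac{\int\phi^2\bar f\bar g}{N_2},\quad \beta'=\frac{\int|\phi|^2\phi^2\bar f\bar g}{N_3}.
$$

The pair $f=g=\phi$ has eigenvalues $0$ and $-2v\sigma<0$.

**Nondegeneracy.** For $m<n$, the pair $f=g=\chi$ must have a nonzero determinant. Here $\alpha'$ and $\beta'$ are real, so the determinant is

$$v^2b^2\left[(2\alpha-1)^2-\alpha'^2\right]+(\text{a term independent of }b).$$

It suffices to show that the bracket is nonzero, since at most one $b>0$ is then exceptional.

For odd $n+m$ we have $\chi=\bar\phi$. Hence $\alpha=1$ and $|\alpha'|=|\int\phi^4|/\int|\phi|^4<1$, so the bracket is positive.

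For even $n+m$ we have $\alpha'=\alpha$, and the bracket is $(\alpha-1)(3\alpha-1)$. Put $I_{kl}=\int u_k^2u_l^2\,dx$, $X=I_{nn}I_{mm}$ and $Y=I_{nm}^2$. The values $\alpha_\pm$ for $\zeta=\pm1$ satisfy

$$\frac1{\alpha_+}+\frac1{\alpha_-}=\frac{2(X+3Y)}{X-Y}.$$

If both were in $\{1,\frac13\}$, this sum would be 2, 4 or 6. As $Y>0$, we would have $X/Y=5$ or $X/Y=3$. We exclude these values by a congruence.

Mehler's formula gives

$$\sum_{k,l} I_{kl}\,t_1^kt_2^l=I_{00}\left[(1-t_1)(1-t_2)(1-t_1t_2)\right]^{-1/2}.$$

With $c_j=(2j-1)!!/(2^jj!)$, it follows that

$$
R_{kl}:=\frac{I_{kl}}{I_{00}c_kc_l}=\sum_{j}\frac{c_jc_{k-j}c_{l-j}}{c_kc_l}=1+\frac{2kl}{(2k-1)(2l-1)}+\cdots .
$$

The $j$-th term is $2^jj!\binom kj\binom lj$ times a ratio of odd integers. For $j\ge2$ it is divisible by 8 in the ring of fractions with odd denominators. In that ring, $R_{nm}^2\equiv1$ and $R_{kk}\equiv1+2k^2 \pmod 8$. Since $n$ and $m$ have equal parity,

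$$X/Y=R_{nn}R_{mm}/R_{nm}^2\equiv(1+2n^2)(1+2m^2)\equiv1\pmod 8 .$$

So $X/Y$ is neither 3 nor 5, and one choice of $\zeta$ makes the bracket nonzero. We fix that choice.

**Existence.** Zero is now a simple isolated eigenvalue of $\mathcal L_0$ at $\eta=0$. The map (7) continues the solution to small $\eta$. The zero eigenvalue stays simple, and the Proposition applies.

The band $(n,m)$ lies within $(4\eta+o(1))\delta$ of $\mathcal E_{nm}$, whereas $\Omega\to bv>0$ as $\eta\to0$. The next level is much farther than $\delta$ away. Thus $\mu$ lies in gap $N$, which proves part (a).

**Stability.** The blocks depend continuously on $\eta$, so it suffices to examine Eq. (9). In gap 1 there are no modes other than $\phi$. For the other gaps, the overlaps are Gaussian moments, with the values below. The modes $u_ku_l$ and $u_lu_k$ with odd $k+l$ decouple by parity and have equal overlaps.

| Gap | $f$ | $\alpha$ | $\beta$ | $\operatorname{Re}d/v$ |
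|---|---|---|---|---|
| 2 | $\chi$ and $u_0u_0$ | $1$ | $1$ | $1-2v$ |
| 2 | $u_1u_1$ | $3/4$ | $2/3$ | $1/2-v$ |
| 3 | $\chi$ | $4/9$ | $9/25$ | $-1/9-2v/25$ |
| 3, 4 | $u_0u_0$ | $4/9$ | $9/25$ | $-1/9-2v/25$ |
| 3, 4 | $u_1u_0$ | $2/3$ | $3/5$ | $1/3-4v/5$ |
| 3 | $u_1u_1$ | $1/3$ | $1/5$ | $-1/3+2v/5$ |
| 3 | $u_2u_1$ | $5/12$ | $1/3$ | $-1/6$ |
| 3 | $u_2u_2$ | $61/144$ | $11/25$ | $-11/72-8v/25$ |
| 9 | $u_0u_0$ | $576/1681$ | $25/121$ | $-529/1681+46v/121$ |
| 9 | $u_1u_0$ | $672/1681$ | $35/121$ | $-337/1681+16v/121$ |
| 9 | $u_1u_1$ | $784/1681$ | $49/121$ | $-113/1681-26v/121$ |
| 9 | $u_2u_1$ | $28/41$ | $7/11$ | $15/41-10v/11$ |
| 9 | $(u_2u_0+u_0u_2)/\sqrt2$ | $992/1681$ | $57/121$ | $303/1681-50v/121$ |
| 9 | $(u_2u_0-u_0u_2)/\sqrt2$ | $976/1681$ | $53/121$ | $271/1681-38v/121$ |

*Gaps 4 and 9.* All listed modes are uncoupled. In gap 4 both rates are negative for $v>\frac12$. In gap 9 the first rate is negative precisely for $v<v_+$, and the last precisely for $v>v_-$. The other four are negative on all of $(\frac12,1)$.

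*Gap 2.* The pair $(\chi,\bar\chi)$ has $\alpha'=\beta'=0$, so it is damped. The pair $(u_0u_0,u_1u_1)$ has $\alpha'=\beta'=i/2$, and its matrix is

$$-v\begin{pmatrix}s&is/2\\-i\bar s/2&\bar s/2\end{pmatrix}.$$

The determinant $v^2|s|^2/4$ is real and positive, so the real parts of the two eigenvalues have the same sign. Their sum is $-3v\sigma/2<0$.

*Gap 3.* The uncoupled modes $u_1u_0$, $u_1u_1$ and $u_2u_1$ are damped for $\frac12<v<\frac56$. For the two coupled pairs we first set $b=0$.

The pair $(\chi,\chi)$ has $\alpha'=\alpha$ and $\beta'=\beta$. Its eigenvalues are $v(\frac13-\frac{4v}5)$ and $v(\frac{16v}{25}-\frac59)$, both negative on this interval.

The pair $(u_0u_0,u_2u_2)$ has $\alpha'=-5/18$ and $\beta'=-8/25$. Its matrix is real symmetric with negative diagonal, and its determinant is $v^2$ times

$$\left(\tfrac19+\tfrac{2v}{25}\right)\left(\tfrac{11}{72}+\tfrac{8v}{25}\right)-\left(\tfrac{16v}{25}-\tfrac5{18}\right)^2 .$$

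This function is concave, and positive at $v=\frac12$ and $v=\frac56$. So this pair is damped too. By continuity, both pairs remain damped for small $b>0$. ∎

## III. SOLITARY VORTICES

As in Refs. [3,10], the topological charge $S$ is the winding number of the phases of the peaks along a closed contour of wells. The phases are measured in the basis defined by $T$, which includes an alternating sign for odd $n$. They do not include any winding of $\phi$ inside a well.

**Theorem 2.** *Let $N,\Gamma,b$ be as in Theorem 1(a), and let $S$ be any integer. Take a square contour of $M=4\ell$ wells with $\ell>|S|$. For a deep lattice, there is a DGS of charge $S$ in gap $N$. It is close to $\sqrt v\,e^{2\pi iSj/M}\phi$ in the $j$-th well of the contour, and close to zero elsewhere. It is stable in all the cases listed in the table of Theorem 1(b).*

**Theorem 3.** *Let $N\in\{1,4,9\}$, with $v_-<v<v_+$ if $N=9$. Suppose that*

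$$D=b^4+v(4-5v)\,b^2+(2v-1)(1-v)^2\ne0 .$$

*For a deep lattice, gap $N$ contains a rhombus-shaped vortex, with peaks in the wells $(\pm1,0)$, $(0,\pm1)$ and phase steps $\pi/2$. It is stable if $D>0$ and unstable if $D<0$.*

### A. Equations for the phases

Let $\mathcal C$ be a set of $M$ wells. On $\mathcal C$ write $a_j=e^{i\theta_j}(r_j\phi+y_j\chi)$, with $r_j>0$ and with $y_j$ absent if $m=n$. Put $\Omega=bv+\nu$. Consider the auxiliary system

$$
\mathcal F_j=i\Theta_ja_j\quad(j\in\mathcal C),\qquad \mathcal F_j=0\quad(j\notin\mathcal C), \tag{10}
$$

for the real unknowns $r_j,\Theta_j$, the complex $y_j$, and the remaining $a_j$.

At $\eta=0$ it is solved by $r_j=\sqrt v$ and $\Theta_j=\nu$, with all other unknowns zero. At $\eta=\nu=0$ its Jacobian is invertible, because $\sigma\neq0$, $z\ne0$, and the $\chi$-determinant is nonzero. So Eq. (10) has a locally unique solution, analytic in $(\theta,\nu,\eta)$. It solves Eq. (6) when $\Theta=0$.

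Define $\xi_j=i\eta\langle\phi,(\mathcal Ka)_j\rangle/(r_je^{i\theta_j})$. The $\phi$-component of Eq. (10) is

$$-s(r_j^2-v)-(r_j^2-v)^2+i\nu+\xi_j=i\Theta_j+O(|y_j|^2),$$

where $y_j=O(\eta)$. Eliminating $r_j$ gives

$$
\Theta_j=\nu+\sigma^{-1}\operatorname{Im}(\bar s\,\xi_j)+O(|\xi_j|^2+|y_j|^2). \tag{11}
$$

Next we locate the $M$ eigenvalues of $\mathcal L_0$ that vanish at $\eta=0$. Differentiate Eq. (10) in $\theta$ at a zero of $\Theta$ with $\nu=O(\eta)$. This gives

$$\mathcal L_0Z=Z'\,\partial_\theta\Theta .$$

The columns of $Z$ are the vectors $\partial a/\partial\theta_j$. The $j$-th column of $Z'$ equals $ia_j$ in well $j$ and vanishes elsewhere. Both families are $O(\eta)$-close to the same basis of the kernel at $\eta=0$.

Applying the Riesz projection of these $M$ eigenvalues shows that they are the eigenvalues of

$$
G\,\partial_\theta\Theta,\qquad G=1+O(\eta). \tag{12}
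$$

All the remaining spectrum of the blocks is close to that found in Sec. II D. By the Proposition, it remains only to find a zero of $\Theta$ and examine the matrix (12).

### B. Vortices with arbitrary charge

On the square contour each excited well has exactly two excited neighbors. We have $\langle\phi,\Pi_x\phi\rangle=\langle\phi,\Pi_y\phi\rangle=t_0$, with $t_0=1$ for $m=n$ and $t_0=\frac12$ otherwise. Equation (11) becomes

$$
\Theta_j=\nu+\eta t_0\sum_{k=j\pm1}\left[\cos(\theta_k-\theta_j)+\frac b\sigma\sin(\theta_k-\theta_j)\right]+O(\eta^2).
$$

Put $\Delta=2\pi S/M$, so that $|\Delta|<\pi/2$. To leading order, $\Theta$ vanishes at $\theta_j=j\Delta$ and $\nu=-2\eta t_0\cos\Delta$. This is a twisted state of a ring of phase oscillators [17].

The leading-order Jacobian is circulant, with eigenvalues

$$
-2\eta t_0\left[\frac b\sigma\cos\Delta\,(1-\cos\kappa)+i\sin\Delta\sin\kappa\right],\qquad \kappa=\frac{2\pi k}{M},\quad k=0,\dots,M-1 .
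$$

Only $k=0$, the uniform phase shift, gives zero. All the others have negative real parts.

The range of this Jacobian consists of the vectors with zero sum, while varying $\nu$ adds a constant vector. The implicit function theorem therefore solves $\Theta/\eta=0$ for $\nu/\eta$ and for $\theta$ modulo a uniform shift.

By Eq. (12), $M-1$ of the small eigenvalues have negative real parts for small $\eta$. The last one is simple, and is zero by phase invariance. This proves Theorem 2. ∎

### C. The rhombus-shaped vortex

Here $m=n$, so the $a_j$ may be treated as scalars. Number the four wells counterclockwise, starting from $(1,0)$.

At $\theta_j=(j-1)\pi/2$, rotation symmetry and uniqueness make all $\Theta_j$ equal. A value $\nu=O(\eta^2)$ makes them vanish. The same symmetry makes both $G$ and $\partial_\theta\Theta$ circulant. Each small eigenvalue of $\mathcal L_0$ is therefore $1+O(\eta)$ times the corresponding eigenvalue of $\partial_\theta\Theta$.

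To leading order, an empty well has amplitude $i\eta/z$ times the sum of the amplitudes of its excited neighbors. Thus

$$
\xi_j=-\frac{\eta^2}{z}\left[4+2e^{i(\theta_{j+1}-\theta_j)}+2e^{i(\theta_{j-1}-\theta_j)}+e^{i(\theta_{j+2}-\theta_j)}\right]+O(\eta^3).
$$

Put $p=\bar s/(\sigma z)$. By Eq. (11), the modes $\kappa=\pm\pi/2$ have eigenvalues

$$\eta^2(-2\operatorname{Re}p\pm4i\operatorname{Im}p)+O(\eta^3).$$

They are damped, since $\operatorname{Re}p=(\sigma\Gamma+b^2v)/(\sigma|z|^2)>0$.

The eigenvalue for $\kappa=\pi$ vanishes at this order, as it does in the conservative lattice [11]. It equals $\partial_\Delta(\Theta_2-\Theta_1)$ at $\Delta=\pi/2$, evaluated along the family $\theta=(0,\Delta,\pi,\pi+\Delta)$.

To compute it, first delete the nonlinear terms of Eq. (10) in the wells off the two axes. The solution then splits into two parts. One is odd in $j_1$ and even in $j_2$, and the other has the opposite parities. Each part vanishes on the axis where the other feels the nonlinearity, so they do not interact. They are mirror images up to a phase. Hence $\Theta_1=\Theta_2$ for all $\Delta$ in this truncated system.

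The deleted terms are $O(\eta^3)$ in the four corner wells $(\pm1,\pm1)$, and $O(\eta^6)$ elsewhere. Up to $O(\eta)$, the Jacobian of Eq. (10) does not couple different wells. Restoring these terms therefore changes a corner amplitude $c$ by $(1-ib)|c|^2c/z+O(\eta^4)$, and all other amplitudes by $O(\eta^4)$.

The corners adjacent to well 1 have $c=i\eta(a_1\pm a_2)/z$ to leading order, and

$$\sum_\pm|a_1\pm a_2|^2(a_1\pm a_2)=2v\,(3+e^{2i\Delta})\,a_1 .$$

For well 2 the sign of $\Delta$ is reversed. So $\xi_1$ and $\xi_2$ change, respectively, by

$$-\frac{2\eta^4v\,(1-ib)\,(3+e^{\pm2i\Delta})}{z^2|z|^2}+O(\eta^5).$$

In the scalar case, $\Theta_j-\nu$ is an analytic function of $\xi_j$ alone, with linear part given by Eq. (11). It follows that

$$
\Theta_2-\Theta_1=\frac{4\eta^4v}{\sigma|z|^6}\operatorname{Re}\left[\bar s\,(1-ib)\,\bar z^2\right]\sin2\Delta+O(\eta^5),
$$

with a remainder analytic in $\Delta$.

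Now $\bar z=v(1-v+ib)$ and $\bar s(1-ib)=\sigma-b^2-2ivb$, so the real part equals $v^2D$. The last eigenvalue is

$$
\lambda_\pi=-\frac{8v^3D}{\sigma|z|^6}\,\eta^4+O(\eta^5).
$$

For $D\ne0$ the zero eigenvalue is thus simple, and the Proposition yields Theorem 3. ∎

In particular, $D>0$ whenever $b\ge1$ or $v\le4/5$. The simulations of Ref. [3] used $b=10$ and found this vortex stable, which is consistent with the criterion. Instability does occur, for example at $b=1/2$ with $v$ close to 1.

## IV. CONCLUSION

We have proved that the 2D CGL equation with a sufficiently deep periodic potential supports DGSs of every topological charge in any prescribed finite gap. In gaps 1, 2, 3, 4 and 9 they are, up to a phase, exponentially attracting on open sets of parameters. The stability of the rhombus-shaped vortex is decided by the sign of one polynomial.

The results require weak gain and loss, with $J_n\ll\delta\ll J_{n+1}$. The thresholds on $\eta$ and $A$ are not explicit. The theorems therefore do not certify the value $A=2$ used in Ref. [3], and they do not describe loosely bound solitons.

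Stability in the other gaps remains to be decided. For the levels $(n,0)$, $(n,n-1)$ and $(n,n)$, the Proposition reduces it to finitely many Gaussian integrals. It would be interesting to learn whether stable DGSs occur in infinitely many gaps.

## References

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] B. A. Malomed, Chaos Solitons Fractals **163**, 112526 (2022).

[3] H. Sakaguchi and B. A. Malomed, "Two-dimensional dissipative gap solitons," arXiv:0908.0973.

[4] H. Leblond, B. A. Malomed, and D. Mihalache, Phys. Rev. A **80**, 033835 (2009).

[5] C. Mejía-Cortés, J. M. Soto-Crespo, R. A. Vicencio, and M. I. Molina, arXiv:1009.0610 and arXiv:1102.0698.

[6] C. Huang, Q. Fu, and L. Ma, arXiv:2511.16444.

[7] G. L. Alfimov, P. G. Kevrekidis, V. V. Konotop, and M. Salerno, Phys. Rev. E **66**, 046608 (2002).

[8] D. Pelinovsky, G. Schneider, and R. S. MacKay, Commun. Math. Phys. **284**, 803 (2008); D. Pelinovsky and G. Schneider, arXiv:0711.2694.

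[9] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[10] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, arXiv:nlin/0411016.

[11] P. G. Kevrekidis and D. E. Pelinovsky, arXiv:math/0511586.

[12] E. Bergland, J. J. Bramburger, and B. Sandstede, arXiv:2409.07546.

[13] L. Bengel and B. de Rijk, arXiv:2502.02467.

[14] L. Bengel, arXiv:2312.08205.

[15] *NIST Digital Library of Mathematical Functions*, Eqs. 28.8.1 and 28.8.2.

[16] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).

[17] G. B. Ermentrout, J. Math. Biol. **23**, 55 (1985); D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos **16**, 015103 (2006).
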